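\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\rel}{\sqsubset}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\fo}{\trianglelefteq}
\newcommand{\ps}{\Diamond}
\newcommand{\nec}{\Box}
\newcommand{\I}{\mathsf I}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\tm}{\rightsquigarrow}
\newcommand{\cl}{\mathcal}

\title{Final Types for Intuitionistic Modal Logic:\\ Geometric Theories of Bounded Arboreal Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
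We show that the intuitionistic modal logic of any geometric theory of transitive frames of bounded arboreal width has the finite model property, and is decidable if the theory is finite. This covers continuum many logics, including $\sf IK4$, $\sf IS4$, and Simpson's counterparts of $\sf K4.3$, $\sf S4.3$ and all universally definable transitive logics of finite width.
\end{abstract}

\section{Introduction}

Classically, Fine's selection method treats whole families of transitive logics at once, such as the logics of finite width and the subframe logics~\cite{Fine74,Fine85}. The intuitionistic setting also has a natural family to consider. Simpson~\cite{Simpson} attached a logic, which we write $\I(T)$, to every geometric theory $T$ of the modal accessibility relation. Fischer Servi's $\sf IK4$ and $\sf IS4$~\cite{FS} are of this form, but their decidability was left open by Simpson and was settled only recently.

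Piazza~\cite{Piazza} proved that $\sf IK4$ is decidable. Girlando, Kuznets, Marin and Stra{\ss}burger~\cite{GKMS} used proof search to obtain decidability and the finite model property for $\sf IS4$ and $\sf IK4$. Fern\'andez-Duque~\cite{FD} proved the finite model property for $\sf IK4$ by an intuitionistic form of Fine selection, which also gave a complete Hilbert calculus for the G\"odel-L\"ob logic $\sf IGL$ of~\cite{DGM}. These arguments concern individual logics and work with tree-like structures. For a general $T$, a countermodel cannot be unravelled into trees, and adding a point may force further points, edges and identifications.

We extend the finite model theorem for $\sf IK4$ to every geometric theory of \emph{bounded arboreal width}. This is a common generalisation of being a forest and of having bounded width (Definition~\ref{defAW}). For such a theory, $\I(T)$ has the finite model property (Theorem~\ref{thmFMP}), and it is decidable if $T$ is finite (Theorem~\ref{thmDec}). The axioms of $T$ are otherwise arbitrary, and may use disjunction, existential quantifiers and equality. The theory of forests gives $\sf IK4$. Other instances are the counterparts of $\sf K4.3$, $\sf S4.3$ and the logics of width $n$, for which we know of no earlier finite model or decidability theorem. More generally, the finite model property holds whenever the finite labelled subframes of models of $T$ are well quasiordered by homomorphisms (Theorem~\ref{thmTame}).

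One would like to drop the hypothesis on $T$, and to treat $\sf IGL$ in the same generality. Both statements are false. The finite model property can fail when the predecessors of each point have width at most two, while width one gives forests. With the L\"ob condition it already fails for linear orders (Propositions~\ref{propFence} and~\ref{propLob}). We do not provide Hilbert calculi or complexity bounds for the new logics.

The idea of selecting points that are final for finite patterns comes from~\cite{FD}. Our selection takes place among positive first order types, and the structures selected are a form of the positively closed models and cores of~\cite{BYP,Bod}. Kruskal's theorem was applied to expanding domains in~\cite{GKWZ}. Well quasiorders are also used to construct finite models in~\cite{BvA} and, for classical modal logics, in~\cite{Jie}. Our decision procedure borrows finite representations of downsets from~\cite{FGL}, and a simple case of the canonical function method from~\cite{BPT}.

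\subsection{How to read this paper}

The proof of the finite model property is complete at the end of Section~\ref{secFinal}. Sections~\ref{secTemp} and~\ref{secDec} are needed only for decidability. Section~\ref{secApp} contains the applications and the two counterexamples.

\section{The logics $\I(T)$}

Modal formulas are built from variables and $\bot$ with $\wedge,\vee,\to,\ps,\nec$. We use $\neg$ and $\top$ as the usual abbreviations.

\begin{definition}
A \emph{frame} is a nonempty set with a transitive relation $\rel$. An \emph{expansive frame} has in addition a preorder $\peq$ such that
\begin{enumerate}
\item if $x\peq x'$ and $x\rel y$, there is $y'$ with $x'\rel y'$ and $y\peq y'$ (\emph{forward confluence});
\item if $x\rel y\peq y'$, there is $x'$ with $x\peq x'\rel y'$ (\emph{backward confluence}).
\end{enumerate}
Variables are interpreted by $\peq$-upsets, and the propositional connectives have their intuitionistic meaning. We put $x\models\ps\varphi$ if $y\models\varphi$ for some $y$ with $x\rel y$, and $x\models\nec\varphi$ if $y\models\varphi$ whenever $x\peq x'\rel y$.
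\end{definition}

The logic of all expansive frames is $\sf IK4$, and the logic of those with reflexive $\rel$ is $\sf IS4$~\cite{FS,Simpson}. A logic has the \emph{finite model property} if every formula outside it is falsified on a finite expansive frame that validates the logic.

A \emph{p-morphism} is a map satisfying the usual forth and back conditions for both $\peq$ and $\rel$. It preserves and reflects truth when a valuation is pulled back along it. A p-morphic image of an expansive frame is expansive and validates every formula that the original frame does.

\begin{definition}
A first order formula is \emph{positive} if it is built from atoms (including equalities), $\top$ and $\bot$ with $\wedge,\vee,\exists$. A \emph{geometric sentence} has the form $\forall\bar x(\alpha\to\beta)$ with $\alpha,\beta$ positive. A \emph{geometric theory} is a set of geometric sentences in the signature $\{\rel\}$, always understood to include transitivity.

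A \emph{$T$-system} is a set of disjoint models of $T$, called \emph{states}, together with a set of homomorphisms between them, called \emph{transitions}, that contains the identities and is closed under composition. We regard it as an expansive frame on the union of the states, where $a\peq b$ if some transition sends $a$ to $b$. The logic $\I(T)$ is the set of formulas valid on all $T$-systems.
\end{definition}

Systems are Kripke models of intuitionistic first order logic, and a geometric sentence is forced everywhere exactly when it is true in every state. So $\I(T)$ is Simpson's logic of $T$, except that we also allow equality. If $T$ is finite, the $T$-systems with valuations form a finitely axiomatisable class of many-sorted structures. Hence $\I(T)$ is then recursively enumerable.

In a frame $A$, write $x\approx y$ if $x\rel y\rel x$. The \emph{clusters} are the classes of ${\approx}\cup{=}$. Each is either \emph{reflexive} or an irreflexive singleton. The \emph{skeleton} $\bar A$ is the set of clusters with the induced strict order $<$. A \emph{forest order} is a partial order $\fo$ in which each set $\{y:y\fo x\}$, the \emph{branch} of $x$, is linearly ordered.

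\begin{definition}\label{defAW}
A frame $A$ has \emph{arboreal width at most $n$} if $\bar A$ has a forest order extending $<$ and a colouring with $n$ colours, such that any two clusters of the same colour on a common branch are $<$-comparable. A theory has \emph{bounded arboreal width} if a single $n$ works for all its models.
\end{definition}

\begin{example}\label{exAW}
If $\bar A$ is a forest, then $A$ has arboreal width $1$. If $\bar A$ has no antichain of size $n+1$, then $A$ has arboreal width at most $n$: take any linear extension, and colour by a partition into $n$ chains~\cite{Dil}. The product of a tree and a poset with $n$ elements also has arboreal width at most $n$, although it need not be a forest or have finite width. The bound on arboreal width passes to subframes.
\end{example}

The next two lemmas bring the familiar logics within the scope of this definition. Write $x\bowtie y$ for the formula $x\rel y\vee x=y\vee y\rel x$, and let $T_0$ be the theory given by
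\[\forall xyz\,(x\rel z\wedge y\rel z\to x\bowtie y).\]
Its models have arboreal width $1$.

\begin{lemma}\label{lemIK4}
$\I(T_0)=\sf IK4$. Adding reflexivity to $T_0$ gives $\sf IS4$.
\end{lemma}

\begin{proof}
Systems are expansive frames, so ${\sf IK4}\subseteq\I(T_0)$. Conversely, let $M$ be an expansive frame with a valuation. A \emph{chart} is a pair $(S,k)$, where $S$ is a countable, strictly ordered tree with finitely many points below each node, and $k\colon S\to M$ preserves $\rel$. It is \emph{saturated} if, whenever $k(s)\models\ps\psi$, some $s'$ above $s$ has $k(s')\models\psi$. Repeatedly adding leaves extends any chart to a saturated one.

Form a $T_0$-system from the saturated charts, one for each isomorphism type. The transitions from $(S,k)$ to $(S',k')$ are the homomorphisms $f$ with $k(s)\peq k'(f(s))$ for all $s$. Pull back the valuation along the maps $k$. We claim that $s\models\psi$ iff $k(s)\models\psi$, which suffices since every point of $M$ occurs in a chart.

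In the induction on $\psi$, the only nontrivial cases are an implication or a box that fails at $k(s)$. Here we use Simpson's lifting argument. If $k(s)\peq w$, there is a chart $(S,k')$ with $k\peq k'$ pointwise and $k'(s)=w$. To define $k'$, use backward confluence from $s$ down to the root, and then forward confluence along the remaining edges. Take $w$ to witness the failure. In the case of $\nec\chi$, add a leaf above $s$ and map it to a successor of $w$ falsifying $\chi$. After saturating, the inclusion is the required transition. For $\sf IS4$, order the trees reflexively.
\end{proof}

The \emph{cone} of $a$ is the subframe on $\{a\}\cup\{b:a\rel b\}$.

\begin{lemma}\label{lemCone}
Suppose that every cone in a model of $T$ is a model of $T$ and satisfies $\forall x_0\dots x_n\bigvee_{i<j}x_i\bowtie x_j$. Adding this sentence to $T$ does not change $\I(T)$, and the resulting theory has bounded arboreal width.
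\end{lemma}

\begin{proof}
Given a $T$-system, take a disjoint copy $C_a$ of the cone of each point $a$. As transitions, take the restrictions $C_a\to C_{h(a)}$ of the original transitions $h$. This is a system for the larger theory, and its projection onto the original system is a p-morphism. The last claim is Example~\ref{exAW}.
\end{proof}

\section{Labelled structures}

Let $\Lambda$ be a finite set. A \emph{$\Lambda$-frame} is a frame $A$ with a labelling $\ell\colon A\to\Lambda$. We view it as a first order structure with a unary predicate $Q_\lambda$ for each $\lambda\in\Lambda$. Thus homomorphisms preserve labels exactly, and they preserve positive formulas. We write $A\to B$ if a homomorphism exists.

Fix a geometric theory $T$ and a finite set $\Sigma$ of modal formulas closed under subformulas, and take $\Lambda=2^\Sigma$. A \emph{weak homomorphism} is a map $h$ that preserves $\rel$ and satisfies $\ell(a)\subseteq\ell(h(a))$. Put $P_\psi(x)=\bigvee_{\lambda\ni\psi}Q_\lambda(x)$. A positive formula is \emph{persistent} if it is built from $\rel$, $=$ and the $P_\psi$. Weak homomorphisms preserve persistent formulas.

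Let $T_\Sigma$ extend $T$ by finitely many geometric sentences, saying that every point has exactly one label and that the following hold for formulas in $\Sigma$:
\begin{itemize}
\item $\bot\notin\ell(a)$, and $\ell(a)$ obeys the truth clauses for $\wedge$ and $\vee$;
\item if $\psi\to\chi$ and $\psi$ belong to $\ell(a)$, then so does $\chi$;
\item $\ps\psi\in\ell(a)$ iff $\psi\in\ell(b)$ for some $b$ with $a\rel b$;
\item if $\nec\psi\in\ell(a)$ and $a\rel b$, then $\psi\in\ell(b)$.
\end{itemize}

\begin{definition}
A \emph{defect} is a pair $(a,\delta)$, where $\delta\in\Sigma\setminus\ell(a)$ is an implication or a box. For $\delta=(\psi\to\chi)$, let $\rho_\delta(x)$ say that $\psi\in\ell(x)$ and $\chi\notin\ell(x)$. For $\delta=\nec\psi$, let it say that $x$ has a successor $y$ with $\psi\notin\ell(y)$. Both are positive formulas in $\rel$ and the $Q_\lambda$.

A \emph{quasimodel} is a set of models of $T_\Sigma$ such that, for every defect $(a,\delta)$ of a member $A$, some weak homomorphism from $A$ to a member sends $a$ to a point satisfying $\rho_\delta$.
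\end{definition}

\begin{lemma}\label{lemQM}
The states of a $T$-system with a valuation form a quasimodel when each point is labelled by the formulas of $\Sigma$ true there. Conversely, make a quasimodel into a $T$-system by taking all weak homomorphisms as transitions, and make $p$ true at $a$ iff $p\in\ell(a)$. Then $a\models\psi$ iff $\psi\in\ell(a)$, for all $\psi\in\Sigma$.
\end{lemma}

\begin{proof}
The first claim holds because truth persists along transitions. The second is an induction on $\psi$. An implication or box in $\ell(a)$ stays in the label under every transition, so $T_\Sigma$ makes it true at $a$. If it is not in $\ell(a)$, it gives a defect and so is false at $a$. The other cases follow directly from $T_\Sigma$.
\end{proof}

\section{Well Foundedness}\label{secWQO}

A preorder is a \emph{well quasiorder} if every infinite sequence has terms $x_i\le x_j$ with $i<j$. Its downsets are then well founded under inclusion. A nonempty downset that is not directed is the union of two smaller ones. Hence every downset in a well quasiorder is a finite union of directed downsets.

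\begin{definition}
A class of frames is \emph{tame} if, for every finite $\Lambda$, the finite subframes of its members, with arbitrary labellings in $\Lambda$, are well quasiordered by $\to$.
\end{definition}

Fix a finite alphabet $\Gamma$. A set of words is \emph{closed} if it is closed under taking scattered subwords. By Higman's lemma~\cite{Hig}, every closed set has only finitely many minimal excluded words, and the finite closed sets are well quasiordered by inclusion.

A \emph{graded forest} is a forest order with a closed set $L(x)$ at each node, such that $x\fo y$ implies $L(x)\subseteq L(y)$. It is \emph{small} if it and all the $L(x)$ are finite. Write $K\le K'$ if there is a map $g\colon K\to K'$ that preserves $\fo$ and satisfies $L(x)\subseteq L(g(x))$. Kruskal's theorem~\cite{Kru} says that finite forests labelled in a well quasiorder are well quasiordered by order embeddings that increase labels. So $\le$ is a well quasiorder on small graded forests.

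\begin{definition}
A \emph{$\Gamma$-poset} is a strict partial order with a letter of $\Gamma$ at each point. Its homomorphisms preserve $<$ and letters. The \emph{word} of a chain $x_1<\dots<x_r$ is its sequence of letters.

A $\Gamma$-poset $Q$ is \emph{scaffolded} if it comes with a forest order $\fo$ extending $<$, such that points with the same letter on a common branch are $<$-comparable. We then view $Q$ as a graded forest, where $L(q)$ is the set of words of $<$-chains contained in the branch of $q$.
\end{definition}

If $A$ is a $\Lambda$-frame of arboreal width at most $n$, then $\bar A$ is scaffolded. The letter of a cluster records the set of its labels, whether it is reflexive, and its colour. The alphabet depends only on $\Lambda$ and $n$.

The next lemma shows that a comparison of graded forests is enough to produce a homomorphism.

\begin{lemma}\label{lemGreedy}
Let $P$ be a finite $\Gamma$-poset and $Q$ a scaffolded $\Gamma$-poset. Let $g\colon P\to Q$ be a map such that $x<y$ implies $g(x)\fo g(y)$, and the word of every chain ending at $x$ lies in $L(g(x))$. Then $P\to Q$.
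\end{lemma}

\begin{proof}
Keeping only $g(P)$ and one chain for each required word at each $g(x)$, we may assume that $Q$ is finite. For $q\in Q$ and a nonempty $w\in L(q)$, consider the chains with word $w$ in the branch of $q$. Their last points have the same letter, so one of these points is $<$-least. Call it $e_q(w)$.

If $q\fo q'$, then $e_{q'}(w)=e_q(w)$. Indeed, $e_{q'}(w)\le e_q(w)\fo q$, so any chain ending at $e_{q'}(w)$ lies in the branch of $q$. Also, if $c$ is a letter and $wc\in L(q)$, then $e_q(w)<e_q(wc)$. To see this, look at the penultimate point of a chain with word $wc$ ending at $e_q(wc)$.

Let $f(x)$ be the $<$-greatest of the points $e_{g(x)}(w)$, where $w$ ranges over the words of chains ending at $x$. It exists because these points lie on one branch and all carry the letter of $x$. Suppose that $x<y$, that $f(x)=e_{g(x)}(w)$ for such a word $w$, and that $y$ has letter $c$. Then $wc$ is the word of a chain ending at $y$, and
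\[f(x)=e_{g(y)}(w)<e_{g(y)}(wc)\le f(y).\qedhere\]
\end{proof}

\begin{theorem}\label{thmWQO}
For each $n$, the class of frames of arboreal width at most $n$ is tame.
\end{theorem}

\begin{proof}
Let $A_0,A_1,\dots$ be finite $\Lambda$-frames in the class. There are $i<j$ with $\bar A_i\le\bar A_j$ as graded forests. Lemma~\ref{lemGreedy} gives a homomorphism $f\colon\bar A_i\to\bar A_j$. Send each point of a cluster $C$ to a point of $f(C)$ with the same label. Since $f$ preserves $<$ and the reflexivity of clusters, this is a homomorphism $A_i\to A_j$.
\end{proof}

\section{Finality}\label{secFinal}

In this section, $T$ is a geometric theory whose class of models is tame. Fix $\varphi\notin\I(T)$, let $\Sigma$ be its set of subformulas, and let $M$ be a $T$-system with a valuation falsifying $\varphi$. Label $M$ as in Lemma~\ref{lemQM}. Let $T^*$ be the set of all geometric sentences true in every labelled state of $M$, so that $T_\Sigma\subseteq T^*$.

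The \emph{type} $\tp(a)$ of a point in a labelled frame is the set of positive formulas $\theta(x)$ true at $a$. The maximal types will play the role of Fine's final points.

\begin{lemma}\label{lemTypes}
There are finitely many types $t_1,\dots,t_m$, pairwise incomparable under inclusion, such that:
\begin{enumerate}
\item each formula in each $t_i$ is satisfied in some state of $M$;
\item every type realised in a model of $T^*$ is contained in some $t_i$;
\item each $t_i$ is realised in a countable model of $T^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs $(P,a)$, where $P$ is a finite labelled subframe of a state of $M$ and $a\in P$. Order them by homomorphisms preserving the distinguished point. Marking that point in the label shows, by tameness, that this is a well quasiorder. Write it as a union of directed downsets $J_1,\dots,J_m$, none contained in another. Let $t_i$ be the set of positive formulas $\theta(x)$ true in some member of $J_i$.

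Item 1 is immediate, and directedness makes $t_i$ closed under conjunction. The existence of a homomorphism from a given $(P,a)$ is expressed by a positive formula. So $t_i\subseteq t_j$ implies $J_i\subseteq J_j$, and hence $i=j$.

For item 2, suppose that $b$ lies in a model of $T^*$ and that for each $i$ there is a formula in $\tp(b)\setminus t_i$. Their conjunction $\theta$ holds in no pair $(P,a)$. A positive formula true at a point is already true there in a finite subframe, so $\theta$ holds nowhere in $M$. Thus $\forall x(\theta\to\bot)\in T^*$, a contradiction.

By item 1 and compactness, some point in a countable model of $T^*$ has a type containing $t_i$. By item 2 and incomparability, this type is $t_i$.
\end{proof}

We call $t_1,\dots,t_m$ the \emph{final types}. As just observed, a type that is realised in a model of $T^*$ and contains a final type is equal to it. For each final type $t$, taking a conjunction gives a formula $\theta_t\in t$ that belongs to no other final type.

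\begin{definition}
A \emph{final state} is a countable model of $T^*$ in which every point has a final type.
\end{definition}

\begin{lemma}\label{lemTransfer}
Let $A$ and $C$ be countable labelled frames, with $a\in A$ and $c\in C$. Suppose that every positive (respectively, persistent) formula true at $a$ is true at $c$. Then there is a homomorphism (respectively, weak homomorphism) from $A$ to a countable elementary extension of $C$ that sends $a$ to $c$.
\end{lemma}

\begin{proof}
Take the elementary diagram of $C$ together with the positive atomic diagram of $A$, using the name of $c$ for $a$. In the weak case, write the latter diagram with the $P_\psi$ in place of the $Q_\lambda$. By hypothesis this theory is finitely satisfiable, so it has a countable model.
\end{proof}

\begin{lemma}\label{lemFinal}
Every countable model of $T^*$ has a homomorphism into a final state. In particular, every final type is realised in a final state. A countable elementary extension of a final state is again final.
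\end{lemma}

\begin{proof}
Let $a$ be a point of a countable model $A$ of $T^*$. By Lemmas~\ref{lemTypes} and~\ref{lemTransfer}, $A$ maps into a countable model of $T^*$ in which the image of $a$ has a final type. Iterate to obtain $A=A_0\to A_1\to\cdots$, arranging that the image of every point of every $A_i$ is treated at some later step.

A positive formula holds of a tuple in the direct limit iff it holds of representatives at some stage. So the limit satisfies $T^*$. The type of each of its points contains a final type, and therefore is final.

For the last claim, a final state satisfies $\forall x\bigvee_t\theta_t(x)$, where $t$ ranges over the final types. It also satisfies $\forall x(\theta_t\to\theta)$ for every $\theta\in t$. These sentences pass to elementary extensions, where again every type contains a final type.
\end{proof}

For final types $t$ and $u$, put $t\rel u$ if $\exists y(x\rel y\wedge\theta_u(y))\in t$. Put $t\peq u$ if every persistent formula of $t$ belongs to $u$.

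\begin{lemma}\label{lemBack}
Let $a$ be a point of type $t$ in a final state $A$, and let $u$ be a final type.
\begin{enumerate}
\item $t\rel u$ iff $a$ has a successor of type $u$.
\item $t\peq u$ iff some weak homomorphism from $A$ to a final state sends $a$ to a point of type $u$.
\item If $(a,\delta)$ is a defect, there is a final type $v$ with $t\peq v$ and $\rho_\delta\in v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds because, in a final state, $\theta_u$ is true exactly at the points of type $u$. In item 2, the implication from right to left is preservation of persistent formulas. For the converse, realise $u$ in a final state and apply Lemmas~\ref{lemTransfer} and~\ref{lemFinal}.

Suppose that item 3 fails. For each final type $v$ containing $\rho_\delta$, choose a persistent formula $\eta_v\in t\setminus v$. The formula $Q_{\ell(a)}(x)\wedge\bigwedge_v\eta_v$ belongs to $t$, so it holds at some point $a'$ of $M$. Then $(a',\delta)$ is a defect, and a transition of $M$ sends $a'$ to a point $b$ satisfying $\rho_\delta$. By persistence, $b$ satisfies every $\eta_v$. But $\tp(b)$ is contained in some final type $v$, which then contains both $\rho_\delta$ and $\eta_v$. This is a contradiction.
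\end{proof}

\begin{theorem}\label{thmTame}
If the class of models of a geometric theory $T$ is tame, then $\I(T)$ has the finite model property.
\end{theorem}

\begin{proof}
Take one final state of each isomorphism type. By items 2 and 3 of Lemma~\ref{lemBack}, these form a quasimodel. Let $N$ be the associated $T$-system. By items 1 and 2, the map $a\mapsto\tp(a)$ is a p-morphism from $N$ onto $F=(\{t_1,\dots,t_m\},\peq,\rel)$. Hence $F$ is a finite expansive frame validating $\I(T)$.

Make a variable $p\in\Sigma$ true at $t$ iff $P_p(x)\in t$. This valuation is persistent, and it pulls back to the valuation of $N$. Some point of $M$ has a label omitting $\varphi$, and its type is contained in a final type. So some point of $N$ has a label omitting $\varphi$. By Lemma~\ref{lemQM}, $\varphi$ is falsified in $N$, and hence on $F$.
\end{proof}

Combining this with Theorem~\ref{thmWQO} gives our first main result.

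\begin{theorem}\label{thmFMP}
If $T$ is a geometric theory of bounded arboreal width, then $\I(T)$ has the finite model property.
\end{theorem}

\section{Templates}\label{secTemp}

Theorem~\ref{thmFMP} does not by itself yield an algorithm, since we have no test for whether a finite frame validates $\I(T)$. We will instead give finite descriptions of the final states, up to homomorphic equivalence. We begin with trees. A \emph{graded tree} is a graded forest with a least element.

\begin{lemma}\label{lemTree}
Let $\cl I$ be a downset of small graded trees under $\le$. There is a graded forest $K$ with finitely many nodes such that a small graded tree $S$ belongs to $\cl I$ iff $S\le K$.
\end{lemma}

\begin{proof}
We use well founded induction on $\cl I$. If $\cl I$ is empty, take the empty forest. If it is the union of two smaller downsets, take the disjoint union of their forests. So assume that $\cl I$ is nonempty and directed.

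Let $S+w$ be the result of adding the word $w$ and its subwords to every set $L(s)$ of $S$. Define the closed set
\[L_0=\{w: S+w\in\cl I\text{ for all }S\in\cl I\}.\]
Let $\cl I'$ be the downset generated by those members of $\cl I$ whose root $r$ has $L(r)\not\subseteq L_0$.

We claim that $\cl I'\ne\cl I$. Let $w_1,\dots,w_k$ be the minimal words outside $L_0$. Choose $S_i\in\cl I$ with $S_i+w_i\notin\cl I$, and choose $S^*\in\cl I$ above all the $S_i$. If $S^*\in\cl I'$, then $S^*\le S$ for some $S\in\cl I$ that has some $w_i$ at its root, and hence at every node. Then $S_i+w_i\le S$, a contradiction.

Let $K'$ be the forest for $\cl I'$. Obtain $K$ by adding $L_0$ to each set of $K'$ and placing a new root, carrying $L_0$, below all of $K'$. Given $S\in\cl I$, send the nodes $s$ with $L(s)\subseteq L_0$ to the new root. The remaining nodes form disjoint subtrees that belong to $\cl I'$, and these map into $K'$. So $S\le K$.

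Conversely, let $g$ witness $S\le K$. The nodes not sent to the new root form disjoint subtrees. In each of them, replace $L(s)$ by its intersection with the original set of $g(s)$ in $K'$. The resulting trees belong to $\cl I'$, so they have a common upper bound in $\cl I$. Add to this bound the finitely many words of $L_0$ that occur in $S$. The result is still in $\cl I$. It is an upper bound for $S$, as we see by sending the remaining nodes of $S$ to its root.
\end{proof}

\begin{lemma}\label{lemStrict}
For every nonempty scaffolded $\Gamma$-poset $Q$ there is a finite $\Gamma$-frame $G$ such that $P\to Q$ iff $P\to G$, for every finite $\Gamma$-poset $P$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemTree} to the small graded trees $S$ with $S\le Q$, obtaining $K$. Treating components separately, we have $S\le Q$ iff $S\le K$ for all small graded forests $S$. Let $N\ge1$ bound the lengths of the minimal excluded words of all the sets $L(k)$, for $k\in K$.

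The points of $G$ are the triples $(c,k,X)$, where $c\in\Gamma$, $k\in K$, and $X\subseteq L(k)$ is a set of words of length at most $N$ containing $c$ and the empty word. The letter of this point is $c$. Put $(c,k,X)\rel(d,k',Y)$ if $k\fo k'$, $X\subseteq Y$, and $Y$ contains every word $wd$ of length at most $N$ with $w\in X$. This relation is transitive.

Let $Q_0\subseteq Q$ be finite, with the induced scaffold. Then $Q_0\le Q$, so some map $g$ witnesses $Q_0\le K$. For $x\in Q_0$ with letter $c$, let $X(x)$ be the set of words of length at most $N$ of chains in $\{y\in Q_0:y\le x\}$. Then $x\mapsto(c,g(x),X(x))$ is a homomorphism $Q_0\to G$. Hence $P\to Q$ implies $P\to G$.

Conversely, let $x\mapsto(c(x),g(x),X(x))$ be a homomorphism $P\to G$, and let $w$ be the word of a chain ending at $x$. By induction on the length of the chain, every subword of $w$ of length at most $N$ lies in $X(x)$, and so in $L(g(x))$. By the choice of $N$, we have $w\in L(g(x))$. Let $K^\circ$ be $K$ with all words longer than $|P|$ deleted. It is small and $K^\circ\le K$, so $K^\circ\le Q$. Composing $g$ with a map witnessing this, we meet the hypotheses of Lemma~\ref{lemGreedy}.
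\end{proof}

A loop in $G$ may stand for arbitrarily long chains in $Q$. To describe general frames, we must distinguish such loops from actual clusters.

\begin{definition}
A \emph{template} is a finite $\Lambda$-frame $F$ with a symmetric, transitive relation ${\sim}\subseteq{\rel}$. For a $\Lambda$-frame $C$, write $C\tm F$ if some homomorphism $C\to F$ sends $\approx$-related points to $\sim$-related points.
\end{definition}

\begin{proposition}\label{propTemplate}
For every $\Lambda$-frame $A$ of finite arboreal width there is a template $F$ such that $P\to A$ iff $P\tm F$, for every finite $\Lambda$-frame $P$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemStrict} to $\bar A$, obtaining $G$. Call $g\in G$ \emph{flagged} if its letter records a reflexive cluster. The points of $F$ are the pairs $(g,\lambda)$, where $\lambda$ is one of the labels recorded in the letter of $g$. The label of this point is $\lambda$. Put $(g,\lambda)\sim(g',\lambda')$ if $g=g'$ is flagged. Put $(g,\lambda)\rel(g',\lambda')$ if $g\rel g'$ or $(g,\lambda)\sim(g',\lambda')$.

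If $P\to A$, the finitely many clusters met by the image form a poset that maps into $G$. Recording the label of each point in the second component gives $P\tm F$.

Conversely, suppose that $P\tm F$, and let $h\colon P\to G$ be the first component of a witnessing map. It is constant on clusters. Partition $P$ into blocks as follows. Each nonempty fibre $h^{-1}(g)$ with $g$ flagged and $g\not\rel g$ is a block, and so is each remaining cluster of $P$.

If $x\rel y$ lie in different blocks, then $h(x)\rel h(y)$. A cycle of such edges between blocks would therefore involve only reflexive points of $G$. All its blocks would be clusters of $P$, which is impossible. So these edges generate a strict order on the blocks. Give each block the letter of its image under $h$. The resulting poset maps into $G$, and hence into $\bar A$.

Now send each $x\in P$ to a point with label $\ell(x)$ in the cluster assigned to its block. Edges between blocks are preserved. If $x\rel y$ lie in the same block, then $h(x)$ is flagged, so the assigned cluster is reflexive and this edge is preserved too.
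\end{proof}

\section{Decidability}\label{secDec}

A template $F$ describes the countable labelled frame $F\times\Q$, where $(f,i)$ has the label of $f$ and
\[(f,i)\rel(g,j)\iff(f\rel g\text{ and }i<j)\text{ or }(f\sim g\text{ and }i=j).\]
In this frame, $(f,i)\approx(g,j)$ iff $f\sim g$ and $i=j$. The \emph{shape} of a tuple in $F\times\Q$ consists of its first components and the order type of its second components. There are finitely many shapes of each length. Tuples of the same shape are related by an automorphism. By quantifier elimination for $(\Q,<)$, we can compute from the shape of a tuple whether it satisfies a given first order formula.

\begin{lemma}\label{lemQ}
Let $F$ and $G$ be templates.
\begin{enumerate}
\item A countable labelled frame $C$ maps into $G\times\Q$ iff $P\tm G$ for every finite subframe $P$ of $C$.
\item Given the shapes of tuples $\bar a$ in $F\times\Q$ and $\bar b$ in $G\times\Q$, one can decide whether some homomorphism sends $\bar a$ to $\bar b$. When $\Lambda=2^\Sigma$, the same holds for weak homomorphisms.
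\end{enumerate}
\end{lemma}

\begin{proof}
A finite set $Z\subseteq\Q$ divides $\Q$ into finitely many \emph{cells}: the singletons of $Z$ and the maximal open intervals missing $Z$. Let $G_Z$ be the template on the pairs $(g,I)$, with $g\in G$ and $I$ a cell. Its labels and its relations $\rel$ and $\sim$ are the images of the labels and the relations $\rel$ and $\approx$ of $G\times\Q$. Note that $G_\varnothing$ is $G$.

Every map witnessing $C\tm G_Z$, with $C$ countable, lifts to a homomorphism $C\to G\times\Q$. Indeed, for each open cell $I$, choose a strictly increasing map $\nu_I$ from the countable poset $\bar C$ into $I$. If $x$ is sent to $(g,I)$, lift it to $(g,i)$, where $i$ is the value of $\nu_I$ at the cluster of $x$ if $I$ is open, and $I=\{i\}$ otherwise. This preserves $\rel$, since points of one cluster are sent to the same cell and receive the same coordinate. Conversely, every homomorphism $C\to G\times\Q$ projects to a map witnessing $C\tm G_Z$.

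Item 1 follows by taking $Z=\varnothing$. Since $G$ is finite, compactness shows that $C\tm G$ iff $P\tm G$ for all finite $P\subseteq C$.

For item 2, let $Y$ and $Z$ be the sets of coordinates of $\bar a$ and $\bar b$. We identify these tuples with their images in $F_Y$ and $G_Z$. By the above, the required homomorphism exists iff some map $h$ witnessing $F\times\Q\tm G_Z$ sends $\bar a$ to $\bar b$. We claim that this holds iff some map $F_Y\to G_Z$ preserves labels, $\rel$ and $\sim$, and sends $\bar a$ to $\bar b$. This is a finite check.

One direction is composition with the projection. For the other, suppose that $h$ is given. In each open cell $I$ of $Y$, the pigeonhole principle gives $i_I<j_I$ with $h(f,i_I)=h(f,j_I)$ for all $f\in F$. For a singleton cell, let $i_I$ be its element. Then $(f,I)\mapsto h(f,i_I)$ is as required. An edge $(f,I)\rel(f',I)$ within an open cell is preserved because $(f,i_I)\rel(f',j_I)$, and the other conditions are immediate.

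The same argument applies when labels are allowed to increase.
\end{proof}

Fix a finite geometric theory $T$ and a formula $\varphi$ with set of subformulas $\Sigma$.

\begin{definition}
A \emph{certificate} is a finite list of templates $F_i$, labelled in $2^\Sigma$, such that the frames $A_i=F_i\times\Q$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] Some point has a label omitting $\varphi$.
\item[(b)] If $\forall\bar x(\alpha\to\beta)\in T_\Sigma$ and $A_i\models\alpha(\bar a)$, then $A_i\models\beta(e(\bar a))$ for some endomorphism $e$ of $A_i$.
\item[(c)] For every defect $(a,\delta)$ of $A_i$, some weak homomorphism from $A_i$ to some $A_j$ sends $a$ to a point satisfying $\rho_\delta$.
\end{enumerate}
\end{definition}

Each condition involves only finitely many shapes. So, by Lemma~\ref{lemQ}, it is decidable whether a given list is a certificate.

\begin{lemma}\label{lemCert}
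If $T$ has bounded arboreal width, then $\varphi\notin\I(T)$ iff there is a certificate.
\end{lemma}

\begin{proof}
Suppose that a certificate is given. Using (b), choose a sequence of endomorphisms $A_i\to A_i\to\cdots$ such that, whenever a tuple at some stage satisfies the antecedent of an axiom of $T_\Sigma$, its image at a later stage satisfies the consequent. The direct limit $B_i$ is a countable model of $T_\Sigma$, and $A_i\to B_i$. Every finite subframe of $B_i$ maps into some stage, so Lemma~\ref{lemQ} gives $B_i\to A_i$. Composing $B_i\to A_i$, a weak homomorphism given by (c), and $A_j\to B_j$, we see that the $B_i$ form a quasimodel. By (a) and Lemma~\ref{lemQM}, $\varphi\notin\I(T)$.

Conversely, suppose that $\varphi\notin\I(T)$, and carry out the construction of Section~\ref{secFinal}. For each final type $t_i$, choose a final state $B_i$ realising it. Let $F_i$ be a template for $B_i$ given by Proposition~\ref{propTemplate}, and let $A_i=F_i\times\Q$. The finite frames that map into an elementary extension of $B_i$ are those that map into $B_i$. So, by Lemma~\ref{lemQ}, every countable elementary extension of $B_i$ maps into $A_i$.

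Also, every finite subframe of $A_i$ maps into $B_i$. By compactness, $A_i$ maps into a countable elementary extension of $B_i$, which is final by Lemma~\ref{lemFinal}. Replacing $B_i$ by this extension, we may assume that $A_i\to B_i\to A_i$.

Condition (a) holds because some final type records a label omitting $\varphi$. The composite $A_i\to B_i\to A_i$ witnesses (b), since $B_i\models T_\Sigma$. For (c), the map $A_i\to B_i$ sends a defect $(a,\delta)$ to a defect $(b,\delta)$. By Lemma~\ref{lemBack}, there is $j$ with $\tp(b)\peq t_j$ and $\rho_\delta\in t_j$. Lemma~\ref{lemTransfer} gives a weak homomorphism from $B_i$ to a countable elementary extension of $B_j$, sending $b$ to a point of type $t_j$. This extension maps into $A_j$, and the composite is as required.
\end{proof}

\begin{theorem}\label{thmDec}
If $T$ is a finite geometric theory of bounded arboreal width, then $\I(T)$ is decidable.
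\end{theorem}

\begin{proof}
We noted that $\I(T)$ is recursively enumerable. By Lemma~\ref{lemCert}, so is its complement.
\end{proof}

\section{Applications and Counterexamples}\label{secApp}

Lemma~\ref{lemIK4} shows that the finite model property and decidability of $\sf IK4$ and $\sf IS4$ are special cases of Theorems~\ref{thmFMP} and~\ref{thmDec}. So are the following results.

\begin{corollary}
Let $T$ be a geometric theory whose models are closed under taking cones. Suppose that, for some $n\ge1$, no point of a model sees $n+1$ distinct, pairwise incomparable points. Then $\I(T)$ has the finite model property, and it is decidable if $T$ is finite.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemCone} and the two theorems.
\end{proof}

Every universal sentence is equivalent to a conjunction of geometric ones and is preserved in cones. So the corollary covers every transitive logic of finite width whose class of frames is universal. For example, the counterparts of $\sf K4.3$ and $\sf S4.3$, and of $\sf K4$ and $\sf S4$ with the width $n$ axiom, are decidable and have the finite model property. One may add seriality, density, or any other geometric axioms preserved in cones, keeping decidability if only finitely many are added.

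Below, $D_n(x)$ is the positive formula $\exists y_1\dots y_n(x\rel y_1\rel\dots\rel y_n)$.

\begin{proposition}
Theorem~\ref{thmFMP} applies to continuum many distinct logics.
\end{proposition}

\begin{proof}
For a set $X$ of positive integers, let $T_X$ extend $T_0$ by the sentences
\[\forall xyz\,\big(D_n(x)\wedge x\rel y\wedge x\rel z\to D_{n+1}(x)\vee y\bowtie z\big)\]
for positive $n\notin X$. For these $n$, the logic $\I(T_X)$ contains
\[\ps^n\top\wedge\ps p\wedge\ps q\to\ps^{n+1}\top\vee\ps(p\wedge q)\vee\ps(p\wedge\ps q)\vee\ps(q\wedge\ps p).\]
For $n\in X$, take the irreflexive tree consisting of a root, a chain of $n$ points above it, and one further leaf attached to the root. It is a model of $T_X$. Making $p$ true at one leaf and $q$ at the other falsifies the displayed formula. So $\I(T_X)$ determines $X$.
\end{proof}

We now turn to the limits of the main theorem. The theory $T_0$ says that the predecessors of each point have width one, and all its geometric extensions give logics with the finite model property. Width two is not enough.

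\begin{proposition}\label{propFence}
There is a geometric theory $T$ such that the predecessors of any point in a model of $T$ have width at most two, and $\I(T)$ lacks the finite model property.
\end{proposition}

\begin{proof}
Let $A$ be the strict partial order with a least point $r$, maximal points $g_0,g_1,\dots$, and disjoint chains $C_k$ of $k$ points for $k\ge1$. Each point of $C_k$ lies below $g_{k-1}$ and $g_k$, and there are no other relations. Let $T$ consist of all geometric sentences true in $A$. The condition on predecessors is one of them.

Let $E(x,g)$ be $D_1(g)\vee\exists uv(x\rel u\rel v\rel g)$. The only pair in $A$ satisfying $D_3(x)\wedge x\rel g\wedge\neg E(x,g)$ is $(r,g_0)$. For $k\ge1$, let $Z_k(x,g,z)$ be the positive formula asserting that there is a zigzag
\[g=h_0\sqsupset u_1\rel h_1\sqsupset u_2\rel\dots\rel h_{k-1}\sqsupset u_k=z\]
with $x\rel u_i$ for all $i$. If $x=r$ and $g=g_0$, induction on $i$ gives $u_i\in C_1\cup\dots\cup C_i$, so $D_{k+1}(z)$ fails. On the other hand, we can take $z$ to be the least point of $C_k$, which satisfies $D_k$. Hence $T$ contains the universal closures of
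\begin{align*}
D_3(x)\wedge x\rel g&\to E(x,g)\vee\exists z\,(Z_k(x,g,z)\wedge D_k(z)),\\
D_3(x)\wedge x\rel g\wedge Z_k(x,g,z)\wedge D_{k+1}(z)&\to E(x,g).
\end{align*}

Let $\varphi=\ps^3\top\wedge\ps(p\wedge\nec\bot)\wedge\nec^3\neg p$. It holds at $r$ in the system with the single state $A$ and only the identity transition, when $p$ is true just at $g_0$. So $\neg\varphi\notin\I(T)$.

Suppose that $x\models\varphi$ in any $T$-system, and let $g$ be a successor of $x$ satisfying $p\wedge\nec\bot$. Then $E(h(x),h(g))$ fails for every transition $h$ out of their state. The first displayed sentence gives a successor $z$ of $x$ with $Z_k(x,g,z)$ and $D_k(z)$. The second shows that $D_{k+1}(h(z))$ fails for every such $h$, so $z\models\nec^{k+1}\bot$. Therefore
\[\varphi\to\ps(\ps^k\top\wedge\nec^{k+1}\bot)\in\I(T)\qquad\text{for all }k\ge1.\]
No point satisfies $\ps^k\top\wedge\nec^{k+1}\bot$ for two different values of $k$. So every finite frame validating $\I(T)$ validates $\neg\varphi$.
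\end{proof}

An \emph{$\sf IGL$ frame} is an expansive frame with no infinite sequence $x_0\peq y_0\rel x_1\peq y_1\rel\cdots$. Such frames validate L\"ob's axiom $\nec(\nec p\to p)\to\nec p$, and their logic has the finite model property~\cite{FD}. The analogue of Theorem~\ref{thmFMP} for these frames is false.

\begin{proposition}\label{propLob}
Let $\sf L$ be the logic of those systems of strict linear orders that are $\sf IGL$ frames. Then $\sf L$ lacks the finite model property.
\end{proposition}

\begin{proof}
We first show that $\nec^m\bot\wedge\nec\neg\neg p\to\neg\neg\nec p$ belongs to $\sf L$ for every $m$. Let $x$ satisfy the antecedent. Every point $\peq$-above $x$ has fewer than $m$ successors. Among these points, choose $y$ that maximises first the number of successors and then the number of successors satisfying $p$. Homomorphisms of strict linear orders are injective. So every transition maps the successors of $y$ bijectively onto those of its image, and none of them acquires $p$. As they satisfy $\neg\neg p$, they already satisfy $p$, and so $y\models\nec p$. This argument applies to any point $\peq$-above $x$ in place of $x$, giving $x\models\neg\neg\nec p$.

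In a finite frame validating $\sf L$, the truth sets of the formulas $\nec^m\bot$ increase and stabilise. Interpreting $p$ by the stable set makes $\nec p\to p$ true everywhere. L\"ob's axiom then shows that this set is the whole frame. Hence every such frame validates $\nec\neg\neg p\to\neg\neg\nec p$.

This formula is not in $\sf L$. Let the $n$th state be the chain $r\rel a_n\rel\dots\rel a_0$, with the natural inclusions as transitions. This is an $\sf IGL$ frame, because transitions preserve indices and $\rel$ lowers them. Make $p$ true at $a_i$ in the $n$th state iff $i<n$. Then $r$ satisfies both $\nec\neg\neg p$ and $\neg\nec p$.
\end{proof}

We have not determined the exact boundary between Theorem~\ref{thmFMP} and Proposition~\ref{propFence}. The counterexample depends on long zigzags, which suggests the following question. By Theorem~\ref{thmTame}, it would be enough to show that the frames involved form a tame class.

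\begin{question}
Suppose that the models of $T$ have a common bound on the length of sequences of distinct, pairwise incomparable points in which any two consecutive points have a common successor. Does $\I(T)$ have the finite model property?
\end{question}

\begin{thebibliography}{99}

\bibitem{BYP} I.~Ben Yaacov and B.~Poizat. Fondements de la logique positive. \emph{J. Symbolic Logic}, 72:1141--1162, 2007.

\bibitem{BvA} W.~J. Blok and C.~J. van Alten. The finite embeddability property for residuated lattices, pocrims and BCK-algebras. \emph{Algebra Universalis}, 48:253--271, 2002.

\bibitem{Bod} M.~Bodirsky. Cores of countably categorical structures. \emph{Logical Methods in Computer Science}, 3(1), 2007.

\bibitem{BPT} M.~Bodirsky, M.~Pinsker, and T.~Tsankov. Decidability of definability. \emph{J. Symbolic Logic}, 78:1036--1054, 2013.

\bibitem{DGM} A.~Das, I.~van der Giessen, and S.~Marin. Intuitionistic G\"odel-L\"ob logic, \`a la Simpson: labelled systems and birelational semantics. In \emph{CSL 2024}, LIPIcs 288, 22:1--22:18, 2024.

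\bibitem{Dil} R.~P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Annals of Mathematics}, 51:161--166, 1950.

\bibitem{FD} D.~Fern\'andez-Duque. Fine selection for intuitionistic modal logic: $\sf IK4$ and $\sf IGL$. arXiv:2609.27078, 2026.

\bibitem{Fine74} K.~Fine. Logics containing K4. Part I. \emph{J. Symbolic Logic}, 39:31--42, 1974.

\bibitem{Fine85} K.~Fine. Logics containing K4. Part II. \emph{J. Symbolic Logic}, 50:619--651, 1985.

\bibitem{FGL} A.~Finkel and J.~Goubault-Larrecq. Forward analysis for WSTS, part I: completions. \emph{Mathematical Structures in Computer Science}, 30:752--832, 2020.

\bibitem{FS} G.~Fischer Servi. Axiomatizations for some intuitionistic modal logics. \emph{Rend. Sem. Mat. Univers. Politecn. Torino}, 42:179--194, 1984.

\bibitem{GKWZ} D.~Gabelaia, A.~Kurucz, F.~Wolter, and M.~Zakharyaschev. Non-primitive recursive decidability of products of modal logics with expanding domains. \emph{Annals of Pure and Applied Logic}, 142:245--268, 2006.

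\bibitem{GKMS} M.~Girlando, R.~Kuznets, S.~Marin, and L.~Stra{\ss}burger. A decision procedure for intuitionistic modal logic IS4 (and IK4). arXiv:2609.24922, 2026.

\bibitem{Hig} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.} (3), 2:326--336, 1952.

\bibitem{Jie} P.~M. Jiewertz. Finite model property for path-shortening modal reduction principles. arXiv:2612.24713, 2026.

\bibitem{Kru} J.~B. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. \emph{Trans. Amer. Math. Soc.}, 95:210--225, 1960.

\bibitem{Piazza} M.~Piazza. A Kruskal decision procedure for intuitionistic modal logic IK4. arXiv:2608.10283, 2026.

\bibitem{Simpson} A.~Simpson. \emph{The Proof Theory and Semantics of Intuitionistic Modal Logic}. PhD thesis, University of Edinburgh, 1994.

\end{thebibliography}

\end{document}
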